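\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}

\title{On the Eells--Kuiper invariant of star spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Eells--Kuiper invariant of an arbitrary star sphere of dimension $4m-1\geq 11$ by a residue formula. It follows that Milnor's generator of $bP_{4m}$ is never a connected sum of star spheres in these dimensions, and that the star spheres of dimension $11$ are exactly its even multiples.
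\end{abstract}

\maketitle

\section{Introduction}

Many exotic spheres are now known to carry positive sectional curvature. Most examples come from one topological procedure, modeled on the Gromoll--Meyer sphere \cite{GM}. Let $G=S^3$ act orthogonally on an $n$-dimensional space $V$, and let $\beta:S(V)\to G$ be a smooth map with $\beta(gv)=g\beta(v)g^{-1}$. The associated \emph{star sphere} is
\[
\Sigma_\beta=D(V)\cup_{\sigma_\beta}-D(V),\qquad \sigma_\beta(v)=\beta(v)^{-1}v .
\]
It is the quotient of a principal $S^3$-bundle over $S^n$ by a second free action of $S^3$ \cite{Sp,CS}. Following the work of He, Liu and Yau \cite{HLY} in dimension $7$, it was shown that every star sphere has a metric of positive sectional curvature \cite{DHZ,GG1}.

Galaz-Garc\'ia \cite[Section 1]{GG3} asks which elements of the group $\Theta_n$ of homotopy spheres are star spheres. All of them are when $n=7,8,13$ or $30$. He also asks whether every homotopy sphere with vanishing $\alpha$-invariant admits positive curvature. Among dimensions at least five, the first open case is $11$.

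Here we answer the first question in dimension $11$, and we find an obstruction in every dimension $4m-1\geq 11$, where the $\alpha$-invariant is always zero. Let $bP_{4m}\subset\Theta_{4m-1}$ be the cyclic group of spheres that bound parallelizable manifolds, and let $\Sigma_M$ be Milnor's generator, the boundary of the $E_8$-plumbing \cite{KM}.

\begin{theorem}\label{thm:main}
Suppose that $j\Sigma_M\in bP_{4m}$ is a connected sum of star spheres, associated to arbitrary representations of $S^3$. Then:
\begin{enumerate}[$(i)$]
\item if $m=3$, $j$ is even;
\item if $m\geq4$, $j$ is divisible by $4$.
\end{enumerate}
\end{theorem}

Thus the Gromoll--Meyer sphere is the only generator of a group $bP_{4m}$, $m\geq 2$, apart from its own multiples, that is a star sphere. For $m\geq4$, at least three quarters of the homotopy $(4m-1)$-spheres lie outside the subgroup generated by star spheres. Recall that $\Theta_{11}=bP_{12}\cong\Z/992$.

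\begin{corollary}\label{cor:11}
A homotopy $11$-sphere is a star sphere if and only if it is an even multiple of $\Sigma_M$.
\end{corollary}

Both statements follow from a computation of the Eells--Kuiper invariant, which we normalize as a homomorphism $s$ with $s(\Sigma_M)=8$ (see section \ref{ssec:notation}). Let $V_l$ be the irreducible real representation of dimension $2l+1$, and let $G$ act on $\HH$ by left multiplication. We call a representation \emph{quaternionic} if $-1\in G$ acts as $-\mathrm{id}$. Three families of representations of dimension $4m-1$ play a role:
\begin{itemize}
\item[$(A)$] $V=\R^3\oplus\HH^{m-1}$;
\item[$(B)$] $V=\R\oplus V_1\oplus V_1\oplus\HH^{m-2}$;
\item[$(C)$] $V=V_l\oplus V'$, where $l\geq3$ is odd and $V'$ is quaternionic.
\end{itemize}

\begin{theorem}\label{thm:main2}
Let $\Sigma_\beta$ be a star sphere of dimension $4m-1$, $m\geq3$. Then:
\begin{enumerate}
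\item $s(\Sigma_\beta)=0$ unless $V$ is of type $(A)$, $(B)$ or $(C)$;
\item $s(\Sigma_\beta)\in16\,\Z_{(2)}$ if $m=3$, and $s(\Sigma_\beta)\in32\,\Z_{(2)}$ if $m\geq4$;
\item for every $m\geq3$, the power of $2$ in $(2)$ is the best possible.
\end{enumerate}
\end{theorem}

To prove Theorem \ref{thm:main2}, we deform $\beta$ away from the points with infinite isotropy. The mapping torus of $\sigma_\beta$ then bounds an explicit spin orbifold of signature zero. Kawasaki's index theorem expresses $s(\Sigma_\beta)$ as a sum of residues at roots of unity. The coefficients are the jets of a single Laurent polynomial with integer coefficients, and this forces the divisibility.

The closest earlier works are existence results. The even multiples of $\Sigma_M$ in dimension $11$ were realized by Deng, Hu and Zhang \cite{DHZ}, so the new half of Corollary \ref{cor:11} is the ``only if''. Galaz-Garc\'ia \cite{GG2} computed the Eells--Kuiper invariant of a family of star spheres and showed that it is nonzero in infinitely many dimensions. Orbifold index theory was used to compute this invariant in dimension $7$ by Goette \cite{Go} and by Goette, Kerin and Shankar \cite{GKS}. Our passage from $G$ to its maximal torus is the device of Martin \cite{Ma}.

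The results concern the star construction, and they are not an obstruction to positive curvature. Whether the odd multiples of $\Sigma_M$ in dimension $11$ admit positive curvature remains open. Liu, Liu and Yau \cite{LLY} allow a second kind of attaching map, defined by an invariant map $S(V)\to G$, which we do not treat. Nor do we classify the star spheres in dimensions above $11$.

\subsection{Star spheres and notation}\label{ssec:notation}
Throughout, $n=4m-1$ and $m\geq3$. The map $\sigma_\beta$ is a diffeomorphism, and pointwise products of maps $\beta$ correspond to compositions \cite[Section 2]{CS}. For fixed $V$, the assignment $\beta\mapsto\Sigma_\beta$ is a homomorphism from the group of equivariant homotopy classes to $\Theta_n$ \cite[Section 2.1]{GG3}. Replacing $\beta$ by $-\beta$ composes $\sigma_\beta$ with an element of $SO(V)$, so it does not change $\Sigma_\beta$.

Set $a=2^{2m+1}(2^{2m-1}-1)$, and let $\kappa=1$ for $m$ even and $\kappa=2$ for $m$ odd. The polynomial $K=L_m+a\hat A_m$ in the Pontryagin classes does not involve $p_m$. Every $\Sigma\in\Theta_{4m-1}$ bounds a spin manifold $W_\Sigma$ \cite{ABP}, and
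\[
s(\Sigma)=\sign(W_\Sigma)-K[W_\Sigma]\in\Q/\kappa a\Z
\]
is a well-defined homomorphism. It is $-\kappa a$ times the invariant of \cite{EK}, and $s(j\Sigma_M)=8j$. We write $\nu$ for the $2$-adic valuation and $\Z_{(2)}=\{r\in\Q:\nu(r)\geq0\}$. Since $128$ divides $a$, the assertions of Theorem \ref{thm:main2} make sense, and item (2) implies Theorem \ref{thm:main}.

Let $T\subset G$ be the circle of unit complex numbers and $N(T)=T\cup\mathbf jT$ its normalizer. Write $V=V^T\oplus N$, where $N$ is a complex representation of $T$ with positive weights $w_1,\dots,w_r$. The number $z=\dim V^T=n-2r$ is odd. The summand $V_l$ contributes one dimension to $V^T$, on which $\mathbf j$ acts by $(-1)^l$, and the weights $2,4,\dots,2l$. A quaternionic summand has dimension divisible by $4$ and contributes odd weights, each an even number of times. For $\zeta\in T$, let $r_\zeta=\dim_\C N^\zeta$ be the number of $j$ with $\zeta^{w_j}=1$.

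We use the rational functions
\begin{gather*}
b=t+t^{-1},\qquad
\cA(t)=\prod_j\frac1{t^{w_j/2}-t^{-w_j/2}},\\
\Delta_V(t)=2^{(z-1)/2}\prod_j(t^{w_j/2}+t^{-w_j/2}).
\end{gather*}
The last is the character of the spin module of $V$. Finally, $x\in H^2(BT)$ is the Chern class of the representation of weight one, and $[y^k]f$ is the coefficient of $y^k$ in a series $f$.

\section{Constructing an orbifold coboundary}\label{sec:orbifold}

Let $S_\infty=G\cdot S(V^T)$ be the set of points of $S(V)$ with infinite isotropy, and let $U=S(V)\setminus S_\infty$.

\begin{lemma}\label{lem:support}
Either $\beta$ or $-\beta$ is equivariantly homotopic to a smooth map that equals $1$ near $S_\infty$.
\end{lemma}

\begin{proof}
On $S(V^T)$ the map $\beta$ takes values in $T$ and satisfies $\beta(\mathbf jv)=\beta(v)^{-1}$. We claim that, up to the sign of $\beta$, it equals $e^{2\pi ih}$ there, with $h$ continuous and $h(\mathbf jv)=-h(v)$.

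If $z=1$, then $V$ has exactly one summand $V_l$, and $l$ is odd because $n\equiv3\pmod4$. Hence $\mathbf j$ exchanges the two points of $S(V^T)$, and the claim is clear. If $z\geq3$, then $S(V^T)$ is simply connected, so a lift $h$ exists, and $h(\mathbf jv)+h(v)$ is a constant integer $k$. Replace $\beta$ by $(-1)^k\beta$ and $h$ by $h-k/2$.

Two points of $S(V^T)$ in the same $G$-orbit lie in the same $N(T)$-orbit. Their isotropy is $T$, $N(T)$ or $G$, and $h$ vanishes in the last two cases. Therefore $gv\mapsto ge^{2\pi i\lambda h(v)}g^{-1}$, $0\leq\lambda\leq1$, is a well-defined equivariant null-homotopy of $\beta|_{S_\infty}$. The set $S_\infty$ is a subcomplex in a $G$-CW structure on $S(V)$. Homotopy extension and equivariant smoothing finish the proof.
\end{proof}

From now on $\beta=1$ near $S_\infty$. Choose a compact invariant domain $M\subset U$ with smooth boundary, whose interior contains the support of $\beta$. Remove from $D(V)$ the interior of
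\[
\{\lambda v: v\in M,\ 1/4\leq\lambda\leq1/2\},
\]
with its corners rounded. The result is an invariant domain $D'$ with $\partial D'=S(V)\sqcup F$, and $G$ acts on $F$ with finite isotropy. Extend $\beta$ smoothly to $D'$ by $\beta(v/|v|)$ for $|v|\geq1/2$ and by $1$ elsewhere. On $F$, its support lies in the copy $\frac12M$ of $M$.

Define a quaternionic line bundle over $D'\times S^1$ by
\[
\cH=D'\times[0,1]\times\HH\,\big/\,(v,1,q)\sim(v,0,\beta(v)q).
\]
The equivariance of $\beta$ says precisely that $g(v,\theta,q)=(gv,\theta,gq)$ is an action on $\cH$. Consider the following part of the boundary of the disc bundle, again with its corner rounded, and its quotient:
\[
P=S(\cH)\cup D(\cH|_{F\times S^1}),\qquad W=P/G .
\]
The action on $P$ has finite isotropy, and it is free where $q\neq0$. So $W$ is an orbifold of dimension $4m$, whose singular points lie in
\[
X=(F\times S^1)/G=(F/G)\times S^1 .
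\]
The orbifold $X$ need not be effective. All integrals below are orbifold integrals, and equivariant bundles are identified with bundles over the quotient.

\begin{proposition}\label{prop:W}
The orbifold $W$ has the following properties:
\begin{enumerate}[$(i)$]
\item $\partial W\cong\pm\Sigma_\beta\#(S^1\times S^{n-1})$;
\item $TW\oplus\mathfrak g$ is stably isomorphic to $V\oplus\cH$, and $W$ is spin;
\item $X$ is the transverse zero set of a section of $\cH$, and $TX\oplus\mathfrak g\cong V$;
\item $\sign(W)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
As in \cite[Section 2]{CS}, the map $(v,q)\mapsto q^{-1}v$ identifies $(S(V)\times S^3)/G$ with $S(V)$. It turns $(v,q)\mapsto(v,\beta(v)q)$ into $\sigma_\beta$. Hence $\partial W$ is the mapping torus of $\sigma_\beta$, which gives $(i)$.

We have $TP\oplus\R\cong V\oplus\R\oplus\cH$ and $TP\cong TW\oplus\mathfrak g$. The bundles $V$, $\mathfrak g$ and $\cH$ have the simply connected structure group $S^3$, so they are spin. This proves $(ii)$. For $(iii)$, take the tautological section $q$ and note that $TF\oplus\R\cong V$.

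Finally, $W$ is a mapping torus whose fiber is an orbifold with boundary $S^{n-1}$. Coning off the boundary of each fiber does not change the intersection form. It produces the mapping torus of an orientation preserving homeomorphism $f$ of a closed rational homology manifold $Q$. By the Wang sequence, the middle rational cohomology is an extension of $\ker(f^*-1)\subset H^{2m}(Q)$ by the cokernel of $f^*-1$ on $H^{2m-1}(Q)$. These spaces are dual, and the cokernel is isotropic. This proves $(iv)$.
\end{proof}

We recall Kawasaki's theorems \cite{Ka1,Ka2}; see also \cite{Ve}. Let $Z$ be a closed spin orbifold of even dimension. The index of its Dirac operator twisted by a bundle $E$ is a sum over the components $Z_g$ of the inertia orbifold, called sectors. The summands are the Atiyah--Segal--Singer integrals
\[
\int_{Z_g}\frac{\hat A(Z_g)\,\ch_gE}{\ch_g(\Delta^+-\Delta^-)(\mathcal N_g)},
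\]
where $\mathcal N_g$ is the normal bundle and $\Delta^\pm$ are the half-spin modules. For $E=\Delta_Z=(\Delta^+\oplus\Delta^-)(TZ)$, the index is $\sign(Z)$.

Apply this to the union $Z$ of $W$ and $W_{\Sigma_\beta}\natural(S^1\times D^n)$, suitably oriented. Both spin structures of $\partial W$ extend over the second piece. The index of the untwisted Dirac operator lies in $\kappa\Z$, because the half-spin modules are quaternionic when $m$ is odd. By Proposition \ref{prop:W}$(iv)$,
\begin{equation}\label{eq:kawasaki}
\pm s(\Sigma_\beta)\equiv K[W]+\mathcal S\pmod{\kappa a\Z},
\end{equation}
where $\mathcal S$ is the sum of the integrals over the sectors of $W$ with $g\neq1$, for $E=\C^{a}\oplus\Delta_W$. The number $K[W]$ is defined since $H^{4i}(W,\partial W;\Q)\cong H^{4i}(W;\Q)$ for $0<i<m$.

\section{The residue formula}\label{sec:residue}

If $N=0$, then $\beta=\pm1$ and $\Sigma_\beta$ is standard. So assume $N\neq0$.

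Regard $\cH$ as a complex $T$-bundle of rank two over $S(V)\times S^1$. Outside a compact subset of $U\times(S^1\setminus\{\mathrm{pt}\})$, it is identified with the constant bundle $\HH$, whose character is $b$. This open set is contained in
\[
(S(V)\setminus S(V^T))\times(S^1\setminus\{\mathrm{pt}\})\cong\R^{z+1}\times S(N).
\]
Since $z+1$ is even, Bott periodicity turns $\cH-\HH$ into an element of
\[
K_T(S(N))=\Z[t^{\pm1}]\Big/\prod_j(1-t^{w_j}).
\]
Fix a representative $\Phi\in\Z[t^{\pm1}]$. If $r_\zeta>0$, then
\[
\epsilon_\zeta:=\ch_\zeta(\cH-\HH)=\Phi(\zeta e^x)\,\tau
\]
in the compactly supported $T$-equivariant cohomology of $\R^{z+1}\times S(N^\zeta)$, which is $\tau\cdot\C[x]/(x^{r_\zeta})$. Here $\tau$ generates $H^{z+1}_c(\R^{z+1};\Z)$. The next result says that $\Phi$ is very constrained.

\begin{proposition}\label{prop:germs}
For each $\zeta$ with $r_\zeta>0$, one has $\Phi\equiv\phi_\zeta$ modulo $(t-\zeta)^{r_\zeta}$, where $\phi_\zeta$ is the following holomorphic germ at $\zeta$.
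\begin{enumerate}[$(i)$]
\item If $z\geq5$, then $\phi_\zeta=0$.
\item If $z=3$, then $\phi_{\pm1}=d\,(t-t^{-1})/\log(\pm t)$ for some $d\in\Q$, and $\phi_\zeta=0$ for $\zeta\neq\pm1$. Moreover, $d=0$ if some weight exceeds $2$.
\item If $z=1$, then $\phi_\zeta=d_\zeta(t-t^{-1})$ with $d_\zeta\in\Z$ and $d_1=d_{-1}=:d$. Moreover, $d_\zeta=d$ if $r_\zeta\geq2$, and $d_\zeta=d_\xi$ if $\zeta,\xi\neq\pm1$ and $N^\zeta\subset N^\xi$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:residue}
With these germs,
\[
\pm s(\Sigma_\beta)\equiv\frac12\sum_{r_\zeta>0}\Res_{t=\zeta}\phi_\zeta\,\Omega,\qquad
\Omega=\frac{t-t^{-1}}{(b-2)^2}\Big(a+\frac{4\Delta_V}{b}\Big)\cA\,\frac{dt}t .
\]
\end{theorem}

\subsection{Proof of Proposition \ref{prop:germs}}
Put $u=-c_2(\HH)=x^2$, $u'=-c_2(\cH)$ and $\eta=u'-u$, regarded as a class with compact support. It is a multiple of the generator of $H^1(S^1)$, so $\eta^2=0$. Since it has degree four, $\eta=0$ if $z\geq5$. Otherwise
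\begin{equation}\label{eq:eta}
\eta=2d\,x^{(3-z)/2}\tau
\end{equation}
for some $d\in\Q$. The element $-1$ acts on $\cH$ by $-\mathrm{id}$ over its fixed set. Therefore, with $t=\pm e^x$,
\[
\epsilon_{\pm1}=\pm\big(2\cosh\sqrt{u+\eta}-2\cosh\sqrt u\,\big)=\frac{t-t^{-1}}{2x}\,\eta .
\]
This gives the stated germs at $\pm1$.

Let $\zeta\neq\pm1$ and $r_\zeta>0$. On $S(V^\zeta)$ the map $\beta$ takes values in the centralizer $T$ of $\zeta$. This sphere is simply connected, so $\beta=e^{2\pi ih}$ with $h$ a $T$-invariant function. The bundle $\cH$ splits there into two lines with Chern classes $\pm(x+\gamma)$, where $\gamma=\pm[dh\wedge d\theta]$. Hence
\[
\epsilon_\zeta=(t-t^{-1})\gamma,\qquad \eta|_{\R^{z+1}\times S(N^\zeta)}=2x\gamma .
\]
If $z\geq3$, then $\gamma=0$ for degree reasons. When $z=3$, comparison with \eqref{eq:eta} gives $d=0$. Such a $\zeta$ exists as soon as some weight exceeds $2$.

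If $z=1$, then $\gamma=d_\zeta\tau$, where $d_\zeta$ is the difference of the integer values of $h$ at the two points of $S(V^T)$. It does not change under restriction to a smaller fixed sphere. If $r_\zeta\geq2$, then $x\neq0$ on $S(N^\zeta)$, and \eqref{eq:eta} gives $d_\zeta=d$. Finally, $r_1=2m-1\geq3$, so
\[
t\Phi\equiv2d(t-1)+d(t-1)^2\pmod{(t-1)^3}.
\]
The Taylor coefficients of $t\Phi$ at $1$ are integers, so $d\in\Z$.\qed

\subsection{Proof of Theorem \ref{thm:residue}}
We evaluate the two terms of \eqref{eq:kawasaki}. Orient $\cH$ so that its Euler class is $u'$. Its half-spin bundles are then $\cH$ and the trivial bundle $\C^2$. Along $X$ we have $\Delta_W=(\cH\oplus\C^2)\otimes\Delta_X$. Also $\Delta_X\otimes\HH$ is the spin module of $V$, by Proposition \ref{prop:W}$(iii)$.

\emph{The singular sectors.} An element $g\neq1$ fixes no nonzero vector of $\cH$. Thus the integrand of $W$ on a singular sector is the Dirac integrand of $X$ multiplied by
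\begin{equation}\label{eq:factor}
\frac{a+(b'+2)\ch_g\Delta_X}{b'-2},\qquad b'=\ch_g\cH .
\end{equation}

Pass to the bundle $\hat X=(F/T)\times S^1\to X$, with fiber $G/T$. The Dirac operator of $G/T$, twisted by the line of weight $\pm1$, has as index $\pm1$ times the trivial representation. By the fixed point formula along the fibers, each sector integral of $X$ is the sum of the sector integrals of $\hat X$ above it, with the extra factor $\frac12(t-t^{-1})$. The sectors of $\hat X$ are $(F^\zeta/T)\times S^1$, for $\zeta\in T$, and $t$ stands for $\zeta e^x$. Since $T\hat X\oplus\R\cong V$, their Dirac integrand is
\[
\cA(t)\prod_{\zeta^{w_j}=1}w_jx,
\]
when the normal directions are oriented by the complex structure of $N$.

Now $b'=b+\epsilon_\zeta$ with $\epsilon_\zeta^2=0$, and all the other factors are pulled back from $F^\zeta/T$. Only the term linear in $\epsilon_\zeta$ contributes, so
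\begin{equation}\label{eq:sector}
\mathcal S=-\frac12\sum_{\zeta\neq1}\int(t-t^{-1})\,\frac{a+4\ch_\zeta\Delta_X}{(b-2)^2}\,\cA(t)\Big(\prod_{\zeta^{w_j}=1}w_jx\Big)\epsilon_\zeta .
\end{equation}
The class $\epsilon_\zeta$ is supported over $M$, and the other factors are defined over all of $U^\zeta$. So the integral can be taken over $(U^\zeta/T)\times S^1$.

Suppose that $\ch_\zeta\Delta_X=\Delta_V/b$, which holds for $\zeta\neq\pm i$ because $b$ is then invertible. All factors other than $\epsilon_\zeta$ are then power series in $x$, and we may integrate over $\R^{z+1}\times S(N^\zeta)/T$. On this weighted projective space, $x^{r_\zeta-1}$ has integral $\prod_{\zeta^{w_j}=1}w_j^{-1}$. Choosing the sign of $\tau$ to match the orientation, the $\zeta$-term of \eqref{eq:sector} is
\begin{equation}\label{eq:term}
-\tfrac12\Res_{t=\zeta}\Phi\,\Omega=-\tfrac12\Res_{t=\zeta}\phi_\zeta\,\Omega .
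\end{equation}

It remains to check that the term equals $-\frac12\Res\phi_\zeta\Omega$ for $\zeta=\pm i$ as well. If $z=1$, then $S_\infty$ is a single orbit $G/T$. Its slice representation $N'$ is $N$ with the weight $2$ removed. Over a small sphere $S(N')$ in the slice,
\[
TX\cong T(S(N')/T)\oplus\R^2\cong N'.
\]
Since $U^\zeta$ retracts $T$-equivariantly into this sphere, $\ch_\zeta\Delta_X$ is the Laurent polynomial $\Delta_V/b$, and the previous paragraph applies.

If $z\geq3$, we must show that the term vanishes. Normalize the function $h$ on $S(V^\zeta)$ to vanish on $S(V^T)$. Then $h(gv)=-h(v)$ for $g\in\mathbf jT$. A point $v\in S(V^\zeta)\cap S_\infty$ outside $S(V^T)$ has isotropy $N(T')$ for a circle $T'\neq T$, and $i\in N(T')\setminus T'$. The imaginary units in $T'$ anticommute with $i$, so they lie in $\mathbf jT$. They fix $v$, so $h(v)=0$. As $\beta=1$ near $S_\infty$, the function $h$ has compact support in $U^\zeta$. Hence $\epsilon_\zeta$ vanishes in the compactly supported cohomology of $(U^\zeta/T)\times S^1$, as required.

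\emph{The Pontryagin number.} The classes $u$, $u'$ and $\eta=u'-u$ are defined on $W$, and $\eta^2=0$ there since $\eta$ comes from a multiple of $d\theta$ on $D'\times S^1$. By Proposition \ref{prop:W}$(ii)$, $K(TW)=R(u,u')$ for a homogeneous polynomial $R$ of degree $m$. The class $u'$ is dual to $X$, and $\int_Xu^{m-1}=0$ because $u$ is pulled back from $F/G$. Put $I=\int_X\eta u^{m-2}$. Then
\[
\eta u^{m-1}[W]=u'\eta u^{m-2}[W]=I,\qquad u^m[W]=(u'-\eta)u^{m-1}[W]=-I .
\]
Therefore
\[
K[W]=I\cdot(\partial_{u'}R-R)(1,1)=\int_X\eta\;\partial_{u'}\big(R/u'\big)\big|_{u'=u}.
\]
Now $R$ is the top-degree part of $\hat A(TW)(a+\ch\Delta_W)$, and $\hat A(\cH)=u'/(b'-2)$. Thus $R/u'$ is a homogeneous part of the product of $\hat A(TX)$ and \eqref{eq:factor}, read as a Laurent series. Use
\[
\partial_{u'}b'\big|_{u'=u}=\frac{t-t^{-1}}{2x},\qquad
\hat A(TX)=\frac{t-t^{-1}}{2x}\,\cA(t)\prod_jw_jx,\qquad
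\int_X\omega=\int_{\hat X}x\,\omega ,
\]
together with \eqref{eq:eta}. The result is $K[W]=-\frac12\Res_{t=1}\phi_1\Omega$. With \eqref{eq:kawasaki} and \eqref{eq:term}, this proves the theorem.\qed

\section{Divisibility}\label{sec:div}

We now prove items (1) and (2) of Theorem \ref{thm:main2}. Write $s$ for the rational number on the right-hand side in Theorem \ref{thm:residue}. If $z\geq5$, then $s=0$. Two cases remain.

\subsection{One zero weight}\label{ssec:z1}
Let $z=1$, so that $V=V_l\oplus V'$ with $l$ odd and $V'$ quaternionic. Then $s=\frac12\sum d_\zeta\Res_\zeta\omega$, where
\[
\omega=(t-t^{-1})\Omega=\Big(\frac{t+1}{t-1}\Big)^2\Big(\frac4{t-t^{-1}}\prod_{w_j\neq2}\frac{t^{w_j}+1}{t^{w_j}-1}+a\cA\Big)\frac{dt}t .
\]
This form is regular at $0$ and $\infty$, and its poles all have $r_\zeta>0$. Its residues add up to zero, so we may replace $d_\zeta$ by $d_\zeta-d$.

By Proposition \ref{prop:germs}, only those $\zeta\neq\pm1$ with $r_\zeta=1$ survive. Odd weights occur in pairs, so the one weight with $\zeta^w=1$ is even, say $w=2p$. If some $\xi\neq\pm1$ with $\xi^{2p}=1$ has $r_\xi\geq2$, then $d_\zeta=d_\xi=d$. Call an integer $p$ with $2\leq p\leq l$ \emph{isolated} if $r_\xi=1$ for all $\xi\neq\pm1$ with $\xi^{2p}=1$. For such $p$, the integer $e_p=d_\xi-d$ does not depend on $\xi$, and
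\begin{equation}\label{eq:arcs}
s=\sum_{p\ \mathrm{isolated}}e_pR_p,\qquad R_p=\frac12\sum_{\zeta^{2p}=1,\ \zeta\neq\pm1}\Res_\zeta\omega .
\end{equation}
An isolated $p$ is prime, since for a proper divisor $p'\geq2$ an element of order $2p'$ kills the weights $2p'$ and $2p$. It also satisfies $l<2p$. If $l=1$, the sum is empty and $s=0$.

\begin{lemma}\label{lem:arcs}
If $p$ is odd and isolated, then $\nu(R_p)\geq5$. If $2$ is isolated, then $\nu(e_2R_2)\geq2m-1$.
\end{lemma}

\begin{proof}
Let $p$ be odd. The roots in \eqref{eq:arcs} are $\pm\xi$, with $\xi$ a primitive $p$-th root of unity. No weight other than $2p$ is divisible by $p$, and $\xi^w\pm1$ is a unit of $\Z_{(2)}[\xi]$ when $p\nmid w$. The form $(t^p-t^{-p})^{-1}dt/t$ has residues $\pm1/2p$. So the term $a\cA$ contributes an element of $\frac a4\Z_{(2)}=2^{2m-1}\Z_{(2)}$ to $R_p$.

For the other term, set
\[
E(t)=\prod_{\substack{2\leq j\leq l\\ j\neq p}}\frac{t^{2j}+1}{t^{2j}-1},\qquad
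f(t)=\frac{t+1}{t-1}\prod_w\frac{t^w+1}{t^w-1},
\]
where $w$ runs over one member of each pair of odd weights. We have $E(-t)=E(t)$ and $f(-t)=f(t)^{-1}$. The contribution to $R_p$ is therefore
\begin{equation}\label{eq:Rp}
\frac2p\sum_\xi\frac{E(\xi)}{\xi-\xi^{-1}}\big(f(\xi)^2-f(\xi)^{-2}\big).
\end{equation}
Each factor of $f(\xi)$ is $1+2/(\xi^w-1)$. Hence $f(\xi)\equiv1\pmod2$ and $f(\xi)^4\equiv1\pmod8$. Since $E$ has $l-2$ factors and $l$ is odd, the summand in \eqref{eq:Rp} is unchanged by $\xi\mapsto\xi^{-1}$. The sum is thus twice the trace, from the real cyclotomic field, of a multiple of $8$. So \eqref{eq:Rp} lies in $32\,\Z_{(2)}$.

If $2$ is isolated, then $l=3$, and there are $m-2$ pairs of odd weights. The first term of $\omega$ is regular at $\pm i$, because the factor of weight $6$ vanishes there. The second has residues $\pm a2^{-m-2}$. So $\nu(R_2)\geq m-1$. On the other hand, $\Phi-d(t-t^{-1})$ is divisible in $\Z[t^{\pm1}]$ by $(t-1)^{2m-1}(t+1)^3$. Its value $2ie_2$ at $t=i$ is therefore divisible by $2^{m+1}$, and $\nu(e_2)\geq m$.
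\end{proof}

Thus $s\in32\,\Z_{(2)}$ whenever $z=1$.

\subsection{Three zero weights}\label{ssec:z3}
Let $z=3$. By Proposition \ref{prop:germs}, $s=0$ unless all weights are $1$ or $2$. In that case $V$ is a sum of copies of $\R$, $V_1$ and $\HH$. Since $n\equiv3\pmod4$, it is of type $(A)$ or $(B)$. This completes the proof of item (1).

Put $y=b-2$, and consider the power series
\begin{gather*}
c(y)=\frac{t-t^{-1}}{\log t}=2+\frac y3-\frac{y^2}{90}+\frac{y^3}{756}-\frac{23\,y^4}{113400}+\cdots,\\
g(y)=\frac{c(y)+2}{y+4},
\end{gather*}
with coefficients $c_j$ and $g_j$.

\begin{lemma}\label{lem:series}
In the variable $Y=y/2$, both $c/2$ and $g$ lie in $\Z_{(2)}[[Y]]$ and are congruent to $(1+Y)^{-1}$ modulo $2$. In particular, $\nu(c_j)=1-j$ and $\nu(g_j)=-j$.
\end{lemma}

\begin{proof}
The classical expansion of $\arcsin w/\sqrt{1-w^2}$ gives the first identity below. The second follows from it by comparing coefficients:
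\[
\frac2c=\sum_{j\geq0}\frac{(-y)^j}{(2j+1)\binom{2j}j},\qquad
\frac gc=\frac{1+2/c}{y+4}=\sum_{j\geq0}\frac{(-y)^j}{\binom{2j+2}{j+1}} .
\]
The valuation of $\binom{2j}j$ is the sum of the binary digits of $j$, which is less than $j$ for $j\geq2$. So $2/c\equiv1+Y$ and $2g/c\equiv1$ modulo $2\Z_{(2)}[[Y]]$.
\end{proof}

We need two more observations. First, $dy=(t-t^{-1})\,dt/t$, and $t\mapsto y$ is a double cover branched at $\pm1$. So residues at $t=1,-1$ are twice the residues at $y=0,-4$. Second,
\begin{equation}\label{eq:integral}
\frac12\sum_{r_\zeta>0}\Res_{t=\zeta}\phi_\zeta\,\cA\,dy=\sum_{r_\zeta>0}\Res_{t=\zeta}\Phi\,\cA\,dt\in\Z .
\end{equation}
The equality holds because $\phi_{\pm1}$ and $\cA$ are invariant under $t\mapsto t^{-1}$. The second sum is an integer because $\Phi\cA$ has integral Laurent expansions at $0$ and $\infty$.

\emph{Type $(B)$.} Put $k=m-2$. Then $\cA=y^{-k-1}(y+4)^{-1}$ and
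\[
\Omega=\frac{a+8(y+2)(y+4)^k}{y^{k+3}(y+4)}\,dy .
\]
We have $\phi_1=d\,c(y)$ and $\phi_{-1}(-1)=-2d$. Both $\Omega$ and $\cA\,dy$ have a simple pole at $y=-4$, with residue opposite to their residue at $y=0$. Hence \eqref{eq:integral} says that $d\,g_k\in\Z$, so $\nu(d)\geq k$, and
\[
s=d\,[y^{k+2}]\;g(y)\big(a+8(y+2)(y+4)^k\big).
\]
By Lemma \ref{lem:series}, $8(y+2)(y+4)^kg\equiv2^{k+4}Y^k$ modulo $2^{k+5}$. Its coefficient of $y^{k+2}$ therefore has valuation at least $3$. Also $\nu(ag_{k+2})=k+3$. We conclude that $\nu(s)\geq k+3=m+1$, which is enough for every $m\geq3$.

\emph{Type $(A)$.} Put $k=m-1$. Then $\cA=y^{-k}$, and only $\zeta=1$ occurs. Now \eqref{eq:integral} says that $d\,c_{k-1}\in\Z$, so $\nu(d)\geq k-2$, and
\[
s=d\,[y^{k+1}]\;c(y)\Big(a+\frac{8(y+4)^k}{y+2}\Big).
\]
By Lemma \ref{lem:series}, $8(y+4)^k(y+2)^{-1}c\equiv2^{k+3}Y^k(1+Y^2)^{-1}$ modulo $2^{k+4}$. Its coefficient of $y^{k+1}$ therefore has valuation at least $3$. Also $\nu(ac_{k+1})=k+3$. So $\nu(s)\geq k+1=m$, which is enough for $m\geq5$.

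For $m=4$ and $m=3$, the expression in parentheses begins with $65280+64y+16y^2-4y^3+2y^4$ and with $4032+4y^2-2y^3$, respectively. This gives
\begin{equation}\label{eq:small}
s=-\tfrac{32}3\,d\quad(m=4),\qquad s=\tfrac83\,d\quad(m=3).
\end{equation}
The case $m=4$ follows. For $m=3$, the bundle $\cH$ over $\R^4\times S^7$ extends to $S^4\times S^7$. It descends to a quaternionic line bundle over $S^4\times\HH P^1$ with $-c_2=u+2d\tau$. The Dirac operator twisted by this bundle has index $c_2^2/12=\pm d/3$. The index is even, since the bundle is quaternionic and the dimension is $8$. So $d\in6\Z$ and $s\in16\Z$.

This proves item (2) of Theorem \ref{thm:main2}, and with it Theorem \ref{thm:main}.

\section{Examples}\label{sec:examples}

The examples below prove item (3) of Theorem \ref{thm:main2} and Corollary \ref{cor:11}.

\subsection{Dimension eleven}
We recover from \eqref{eq:small} the subgroup realized in \cite{DHZ}. Let $V=\R^3\oplus\HH^2$, and let $\mathcal G$ be the group of equivariant maps $S^7\to G$. It is the gauge group of the Hopf bundle. Each element of $\pi_3(\mathcal G)$ defines a map $\beta$ supported in $\R^3\times S^7$, and $\pm2d$ is its degree on $\R^3\times\{\mathrm{pt}\}$.

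Evaluation at a point is a fibration $\mathcal G\to G$ with fiber $\Omega^4S^3$, and $\pi_2(\Omega^4S^3)=\pi_6(S^3)\cong\Z/12$. So the degree $12$ occurs, and \eqref{eq:small} gives $s(\Sigma_\beta)=\pm16$. Since $\kappa a=8\cdot992$, the invariant $s$ is injective on $\Theta_{11}$. Hence $\Sigma_\beta=\pm2\Sigma_M$, and the powers of $\beta$ give all even multiples. Together with Theorem \ref{thm:main}, this proves Corollary \ref{cor:11}.

\subsection{Higher dimensions}
For $m\geq4$, take $V=V_l\oplus\HH^k$, where $(l,k)=(3,m-2)$ if $m$ is even and $(l,k)=(5,m-3)$ if $m$ is odd. In both cases $k$ is even and the prime $3$ is isolated.

\begin{proposition}
For this representation there is a map $\beta$ with $\nu(s)=5$.
\end{proposition}

\begin{proof}
For a primitive cube root of unity $\xi$, we have $f(\xi)^2=(-3)^{-k-1}$ and $E(\xi)/(\xi-\xi^{-1})=\pm3^{-(l-1)/2}$. Since $k$ is even, $\nu(3^{2k+2}-1)=3$. So \eqref{eq:Rp} has valuation exactly $5$, and $\nu(R_3)=5$. By \eqref{eq:arcs} and Lemma \ref{lem:arcs}, it suffices to find $\beta$ with $e_3$ odd and, when $l=5$, with $e_5=0$.

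Let $v_0$ be a unit vector fixed by $\mathbf j$ in the plane of weight $6$. Its isotropy group $\Gamma$ is finite and meets $T$ in $\Z/6$. The octahedral and icosahedral groups fix no nonzero vector of $V_3$ or $V_5$. Hence $\Gamma=\Z/3\rtimes\Gamma_2$, where $\Gamma_2=\langle\mathbf j\rangle$. The slice representation is $V^T\oplus N_0$, and $\Z/3$ acts freely on $S(N_0)$.

Write $S^{V^T}$ for the one-point compactification of the line $V^T$. Let $\psi:S^{V^T}\to T$ be a $\Gamma$-map of degree one with $\psi(0)=-1$ and $\psi(\infty)=1$. We claim that an odd power of $\psi$ extends to a $\Gamma$-map $S^{V^T\oplus N_0}\to G$.

Put $J=S^{V^T}\wedge S(N_0)_+$. By the cofiber sequence $J\to S^{V^T}\to S^{V^T\oplus N_0}$, the claim says that the pullback of $\psi$ has odd order in the group $[J,G]^\Gamma$ of based equivariant homotopy classes. As a $\Gamma_2$-map, $\psi$ is null-homotopic, because $G^{\Gamma_2}$ is connected and $G$ is simply connected. So it is enough to show that the restriction
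\[
[J,G]^\Gamma\to[J,G]^{\Gamma_2}
\]
is an isomorphism of nilpotent groups after localization at $2$.

Off the base point, the isotropy groups of $J$ are conjugate to subgroups $H\subset\Gamma_2$, and each $G^H$ is a connected group. By induction over the equivariant Postnikov tower (see \cite{MMT}), it suffices to check the isomorphism on reduced Bredon cohomology with coefficients $H\mapsto\pi_j(G^H)\otimes\Z_{(2)}$. For $j=1$, both sides are the reduced cohomology of $J^{\Gamma_2}$. For $j\geq2$, the map is induced by
\[
(J/\Gamma_2,J^{\Gamma_2})\to(J/\Gamma,J^{\Gamma_2}),
\]
with constant coefficients $\pi_j(S^3)\otimes\Z_{(2)}$. Now the $\Gamma_2$-map $J\to J/(\Z/3)$ is a homeomorphism on the fixed sets of $\Gamma_2$. It is a $\Z_{(2)}$-homology isomorphism on the fixed sets of $\{1\}$ and $\{\pm1\}$, since $\Z/3$ acts trivially on their homology. It is therefore a $\Z_{(2)}$-homology isomorphism on orbit spaces, and the claim follows.

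Make the extension smooth and equal to $1$ near infinity. It then defines an equivariant map $\beta$ supported in a small tube around $G\cdot v_0$, and $d_\xi$ is odd. The compactly supported rational $G$-equivariant cohomology of the tube times $\R$ is concentrated in degree $4m-4>4$. Hence $\eta=0$, $d=0$, and $e_3$ is odd. No element of order $5$ has a fixed point in the tube, so $e_5=0$ when $l=5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} D. W. Anderson, E. H. Brown and F. P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. 86 (1967), 271--298.

\bibitem{CS} L. F. Cavenaghi and L. D. Speran\c ca, \emph{On the geometry of some equivariantly related manifolds}, arXiv preprint, 2017.

\bibitem{DHZ} S. Deng, Z. Hu and H. Zhang, \emph{Positive sectional curvature and non-isometric circle actions on a family of eleven-spheres}, arXiv:2609.32680.

\bibitem{EK} J. Eells and N. H. Kuiper, \emph{An invariant for certain smooth manifolds}, Ann. Mat. Pura Appl. 60 (1962), 93--110.

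\bibitem{GG1} F. Galaz-Garc\'ia, \emph{Positive sectional curvature on the exotic $8$-sphere and order-three homotopy $10$-spheres}, arXiv:2609.38126.

\bibitem{GG2} F. Galaz-Garc\'ia, \emph{Positive sectional curvature on exotic spheres in infinitely many dimensions}, arXiv:2610.31528.

\bibitem{GG3} F. Galaz-Garc\'ia, \emph{Exotic spheres with positive sectional curvature in infinitely many even dimensions}, arXiv:2612.23477.

\bibitem{Go} S. Goette, \emph{Adiabatic limits of Seifert fibrations, Dedekind sums, and the diffeomorphism type of certain 7-manifolds}, J. Eur. Math. Soc. 16 (2014), 2499--2555.

\bibitem{GKS} S. Goette, M. Kerin and K. Shankar, \emph{Highly connected 7-manifolds and non-negative sectional curvature}, Ann. of Math. 191 (2020), 829--892.

\bibitem{GM} D. Gromoll and W. Meyer, \emph{An exotic sphere with nonnegative sectional curvature}, Ann. of Math. 100 (1974), 401--406.

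\bibitem{HLY} Y.-H. He, Z. Liu and S.-T. Yau, \emph{Positive sectional curvature on all smooth 7-spheres}, arXiv:2609.29426.

\bibitem{Ka1} T. Kawasaki, \emph{The signature theorem for $V$-manifolds}, Topology 17 (1978), 75--83.

\bibitem{Ka2} T. Kawasaki, \emph{The index of elliptic operators over $V$-manifolds}, Nagoya Math. J. 84 (1981), 135--157.

\bibitem{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.

\bibitem{LLY} K. Liu, Z. Liu and S.-T. Yau, \emph{Strongly positively curved homotopy spheres from quaternionic gluing}, arXiv:2612.01142.

\bibitem{Ma} S. Martin, \emph{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.

\bibitem{MMT} J. P. May, J. McClure and G. Triantafillou, \emph{Equivariant localization}, Bull. London Math. Soc. 14 (1982), 223--230.

\bibitem{Sp} L. D. Speran\c ca, \emph{Pulling back the Gromoll--Meyer construction and models of exotic spheres}, Proc. Amer. Math. Soc. 144 (2016), 3181--3196.

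\bibitem{Ve} M. Vergne, \emph{Equivariant index formulas for orbifolds}, Duke Math. J. 82 (1996), 637--652.

\end{thebibliography}

\end{document}
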